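\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fy}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}

\title[A direct proof of energy scattering]
{A direct proof of energy scattering for\\ the 2D critical Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ibrahim, Majdoub, Masmoudi and Nakanishi on the wave operators for the defocusing Klein-Gordon equation in the plane with exponential nonlinearity, up to and including the critical energy. Averaging the Morawetz estimate against $dT/(T\log T)$ produces times from which the free evolution is small. After such a time, the dilation identity keeps the gradient a fixed distance below the Trudinger-Moser threshold, and Gronwall's inequality gives the scattering. The subcritical and critical cases are covered by one argument, which needs no induction on the energy, concentration compactness or symmetry.
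\end{abstract}

\subjclass[2020]{35L71, 35B40, 35B33, 35P25}
\keywords{Nonlinear Klein-Gordon equation, scattering theory, Morawetz estimate, Trudinger-Moser inequality}

\maketitle
\tableofcontents

\section{Introduction}
We are concerned with the large time behavior of finite energy solutions to the nonlinear Klein-Gordon equation ({\sf NLKG})
\begin{equation}\label{NLKG}
\left\{
\begin{aligned}
 &\ddot u-\Delta u+u+f(u)=0,\quad u:\R^{1+2}\to\R,\\
 &(u(0),\dot u(0))\in \HH:=H^1(\R^2)\times L^2(\R^2),
\end{aligned}
\right.
\end{equation}
whose nonlinearity and potential are
\EQ{
 f(u)&=\big(e^{4\pi u^2}-1-4\pi u^2\big)u=F'(u),\\
 F(u)&=\frac1{8\pi}\big(e^{4\pi u^2}-1-4\pi u^2-8\pi^2u^4\big).}
We write $\vec u=(u,\dot u)$, and always require of a solution that $\vec u$ be continuous in time with values in $\HH$. The free energy and the conserved energy are
\EQ{
 E_0(u,t)&=\|\vec u(t)\|_\HH^2=\int_{\R^2}\big(\dot u^2+|\na u|^2+u^2\big)\,dx,\\
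 E(u)&=E_0(u,t)+\int_{\R^2}2F(u)\,dx.}
A \emph{free solution} is a solution of $\ddot v-\Delta v+v=0$.

\subsection{The scattering theorem}
Because of the Trudinger-Moser inequality, problem \eqref{NLKG} is called subcritical when $E(u)<1$ and critical when $E(u)=1$. The small data theory for exponential nonlinearities goes back to Nakamura and Ozawa \cite{NO}. Global existence up to the critical energy is due to Ibrahim, Majdoub and Masmoudi. As in \cite{IMMN}, we take it as the starting point.

\begin{thm}[Global well-posedness \cite{IMM1}]\label{GWP}
Initial data in $\HH$ with energy $E\le1$ give rise to a unique solution of \eqref{NLKG}, defined for all $t\in\R$.
\end{thm}

Our purpose is to give a simple proof of the main result of Ibrahim, Majdoub, Masmoudi and Nakanishi \cite{IMMN}.

\begin{thm}[Scattering \cite{IMMN}]\label{Main}
Let $u$ solve \eqref{NLKG} with $E(u)\le1$. Then $u\in L^4(\R;\mathcal C^{1/4})$, and there are unique free solutions $u_\pm$ with
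\[
 E_0(u-u_\pm,t)\to0\qquad(t\to\pm\I).
\]
Each of the maps $\Omega_\pm:\vec u(0)\mapsto\vec u_\pm(0)$ is a homeomorphism from
\[
 \mathcal B:=\{(\fy,\psi)\in\HH\ ;\ \|\fy\|_{H^1}^2+\|\psi\|_{L^2}^2+2\|F(\fy)\|_{L^1}\le1\}
\]
onto the closed unit ball $\mathcal B_0$ of $\HH$.
\end{thm}

There are two obstacles. The first is that the decay rate $1/t$ of free waves in the plane is not integrable, so that the arguments of \cite{MS,Brenner,GV2} for higher dimensions break down. For power nonlinearities, Nakanishi \cite{N2} overcame this by a new Morawetz estimate together with Bourgain's induction on the energy \cite{Bourgain}, and \cite{IMMN} follows that route. The second is that the Strichartz estimate controls $f(u)$ uniformly only while $\|\na u(t)\|_{L^2}$ stays away from $1$, which energy conservation does not ensure when $E(u)=1$. In \cite{IMMN} this is resolved by following a concentration radius through several scenarios, with the help of localized nonlinear estimates, a sharp decay estimate in a Besov space and the inversional identity.

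Other methods have since been applied to related problems. The focusing equation below the ground state was treated by concentration compactness in \cite{IMN}, where the second obstacle is absent. Sack and Struwe \cite{SS} proved scattering for the massless equation with smooth compactly supported data of any size. The work closest to ours is that of Guo and Shen \cite{GS}, who reproved the scattering for \eqref{NLKG} with \emph{radial} data and $E(u)<1$; see also \cite{ADM} for the Schr\"odinger equation. Following Tao \cite{Tao} and Dodson and Murphy \cite{DM}, they look for a time from which the free evolution is small. Radial symmetry provides a power gain in the Morawetz estimate, which absorbs the logarithmic divergence, and they leave open whether such a proof exists for nonradial data.

\subsection{The method}
We also look for such a time, and remove each obstacle by an elementary observation.

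First, no gain in the Morawetz estimate is needed. If $g(t)$ is the $L^1$ norm of $f(u(t))$ inside a large light cone, that estimate says $\int_0^\I g(t)(1+t)^{-1}dt<\I$. By Fubini's theorem,
\[
 \int_3^\I\left(\int_0^T\frac{g(s)}{1+T-s}\,ds\right)\frac{dT}{T\log T}<\I .
\]
The measure $dT/(T\log T)$ has infinite mass, so the inner integral tends to zero along a sequence of times $T$. This makes the free evolution from $T$ small in $L^\I(T,\I;L^p)$ for $2<p<\I$.

Second, if $\|\na u(t)\|_{L^2}$ is close to $1$, then $u(t)$ and $\dot u(t)$ are small in $L^2$. The free flow preserves the $L^2\times H^{-1}$ norm. Hence, if $u$ is almost free on $[T,t]$, it is small in $L^2$ on that whole interval. We choose $T$ so that the mean of $\|u\|_{L^2}^2$ over $[0,T]$ is essentially at most its value at $T$. Then the mean over $[0,t]$ is small as well, and the dilation identity shows that this is incompatible with the smallness of $\dot u(t)$.

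The resulting distance from the threshold is an absolute constant. In fact the proof shows that global solutions with energy slightly above $1$ also scatter (Proposition \ref{key}). On the other hand, it does not by itself give the bound depending only on $E(u)<1$ which is an intermediate step in \cite{IMMN}. We do not discuss the Schr\"odinger equation, which is treated by a separate argument in the preprint version of \cite{IMMN}.

Apart from Theorem \ref{GWP}, we quote only standard linear estimates and the subcritical Trudinger-Moser inequality, which are stated in Section 2. Sections 3 and 4 contain estimates of known type, with full proofs. The two observations above occupy Section 5, and Section 6 completes the proof of Theorem \ref{Main}.

\section{Notation and basic lemmas}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and put
\[
 \|\fy\|_Z:=\|\fy\|_{\mathcal C^{1/4}}+\|\fy\|_8,\quad
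 \LR\na:=\sqrt{1-\Delta},\quad K(t):=\frac{\sin (t\LR\na)}{\LR\na},
\]
where the H\"older norm includes $\|\fy\|_\I$. For $N\ge1$, let $P_N$ be the Fourier multiplier with symbol $\rho(\xi/N)$. Here $0\le\rho\le1$ is smooth and radial, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$.

\begin{lem}[Linear estimates, see \cite{GV1,KT}]
Let $v$ be a free solution, $I$ an interval, $k\in L^1(I;L^2)$, and $t_0$ a point or a possibly infinite endpoint of $I$. Then $w(t)=v(t)+\int_{t_0}^tK(t-s)k(s)\,ds$ satisfies
\begin{align}
 \|\vec w\|_{L^\I(I;\HH)}&\le\|\vec v(0)\|_\HH+\|k\|_{L^1(I;L^2)},\label{energy}\\
 \|w\|_{L^4(I;Z)}&\lec\|\vec v(0)\|_\HH+\|k\|_{L^1(I;L^2)}.\label{Stz}
\end{align}
Moreover,
\EQ{\label{disp}
 \|P_NK(t)\fy\|_\I+\|P_N\dot K(t)\fy\|_\I\le C_N(1+|t|)^{-1}\|\fy\|_1.}
\end{lem}
Here \eqref{Stz} is the Strichartz estimate in $L^4(B^{1/4}_{\I,2}\cap B^{1/2}_{4,2})\subset L^4(Z)$. Since $P_N$ maps $L^2$ to $L^\I$, \eqref{disp} and density give
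\EQ{\label{freedecay}
 \lim_{t\to\I}\|P_Nv(t)\|_\I=0\quad\text{for every free solution }v.}

\begin{lem}[Trudinger-Moser inequality \cite{AT}]
If $\fy\in H^1(\R^2)$ and $\|\na\fy\|_2\le A<1$, then
\EQ{\label{TM}
 \int_{\R^2}\big(e^{4\pi\fy^2}-1\big)\,dx\le C_A\|\fy\|_2^2.}
\end{lem}

Near a given point of $H^1$, every $\fy$ is the sum of a fixed function in $C_c^\I$ and a function which is small in $H^1$. So \eqref{TM} shows that $\|f'(\fy)\|_4$ is locally bounded, and hence that $f:H^1\to L^2$ is locally Lipschitz. In particular, solutions are determined by their data, and $f(u(t))$ is continuous in $L^2$. We denote by $v_T$ the free solution with $\vec v_T(T)=\vec u(T)$. Duhamel's formula reads
\EQ{\label{Duh}
 u(t)&=v_T(t)-\int_T^tK(t-s)f(u(s))\,ds,\\
 v_T(t)&=v_0(t)-\int_0^TK(t-s)f(u(s))\,ds.}

Next, put $\Box=\p_t^2-\Delta$ and
\[
 e:=\dot u^2+|\na u|^2+u^2+2F(u),\quad \ell:=\dot u^2-\frac e2,\quad G(u):=uf(u)-2F(u).
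\]
The power series of $F$ is even, has nonnegative coefficients and starts with $u^6$. Therefore
\EQ{\label{fG}
 uf(u)\ge6F(u)\ge0,\qquad G(u)\ge4F(u),\qquad |f(u)|\lec u^4+G(u).}
Every solution satisfies, in the sense of distributions,
\EQ{\label{laws}
 \p_te&=2\na\cdot(\dot u\na u),\\
 \p_t(\dot u\,\p_ju)&=\p_j\ell+\na\cdot(\p_ju\,\na u),\\
 \Box(u^2/2)&=2\ell-G(u).}
To justify these, mollify the equation in $x$, pass to the limit using $f(u)\in C_t(L^2)$, and apply the chain rule $f(u)\p u=\p F(u)$. The first law gives the conservation of energy and, since $2|\dot u\na u|\le e$, its finite propagation:
\EQ{\label{fin}
 \int_{|x|>R+t}e(t,x)\,dx\le\int_{|x|>R}e(0,x)\,dx\qquad(R,t\ge0).}
Multiplying the three laws by $\dot\psi/2$, $-\p_j\psi$ and $q$ respectively, and integrating their sum by parts in $x$, we obtain the usual multiplier identity.

\begin{lem}\label{mult}
Let $\psi(t,x)$ and $q(t,x)$ be smooth on a time slab. Assume that $q$ and the first and second derivatives of $\psi$ and $q$ are bounded there. For a solution $u$ of \eqref{NLKG}, set
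\[
 J(t):=\int\Big(\frac12\dot\psi\, e-\dot u\,\na\psi\cdot\na u+qu\dot u-\frac12\dot q\,u^2\Big)dx.
\]
Then, with $\psi''$ the space-time Hessian and $X=(\dot u,-\na u)$,
\EQ{\label{J'}
 J'(t)=\int\Big(\psi''(X,X)+(2q-\Box\psi)\ell-qG(u)-\frac12u^2\Box q\Big)dx.}
\end{lem}

\section{Estimate on the nonlinearity}
We need only one nonlinear estimate, a nonlocalized variant of \cite[Lemma 3.1]{IMMN}. As in \cite{IMM1}, it comes from \eqref{TM} and a logarithmic inequality \cite{BG,IMM2}.

\begin{lem}\label{NL}
For each $A\in(0,1)$ there are $p=p(A)\in(2,\I)$ and $C_A>0$ such that, whenever $\|\na\fy_j\|_2\le A$ and $\|\fy_j\|_2\le2$ for $j=0,1$,
\EQ{
 \|f(\fy_1)-f(\fy_0)\|_2\le C_A\big(\|\fy_0\|_Z+\|\fy_1\|_Z\big)^4\|\fy_1-\fy_0\|_p.}
\end{lem}
By the Sobolev embedding, the last norm may be replaced by that of $H^1$.

\begin{proof}
Constants here may depend on $A$. Choose $r>2$ with $2A(r-1)<r$, and define $p$ by $1/p+1/r=1/2$. The constraints on $\fy_j$ are convex. By the mean value theorem and H\"older's inequality, it is thus enough to show
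\[
 \|f'(\fy)\|_r\lec\|\fy\|_Z^4\qquad\text{if }\|\na\fy\|_2\le A,\ \|\fy\|_2\le2.
\]
The set $\{|\fy|\le1\}$ contributes at most $C\|\fy\|_{4r}^4\lec\|\fy\|_Z^4$. For the rest we may assume $\|\fy\|_\I>1$. Our choice of $r$ gives
\[
 |f'(s)|^r\lec |s|^{2r}e^{4\pi rs^2}\lec\big(e^{4\pi s^2}-1\big)e^{2\pi rs^2/A}\qquad(|s|>1),
\]
so by \eqref{TM} the set $\{|\fy|>1\}$ contributes at most $C\exp(2\pi\|\fy\|_\I^2/A)$.

Split $\fy=P_N\fy+(1-P_N)\fy$. The Cauchy-Schwarz inequality in frequency and $\int_{1<|\xi|<N}|\xi|^{-2}d\xi=2\pi\log N$ yield
\[
 \|\fy\|_\I\le C\|\fy\|_2+\sqrt{\frac{\log N}{2\pi}}\,\|\na\fy\|_2+CN^{-1/4}\|\fy\|_Z.
\]
Take $N=\|\fy\|_Z^4>1$. Since $A^2<A$, we get
\[
 2\pi\|\fy\|_\I^2\le\big(A\sqrt{\log N}+C\big)^2\le A\log N+C'.
\]
Hence $\exp(2\pi\|\fy\|_\I^2/A)\lec N=\|\fy\|_Z^4$.
\end{proof}

\section{Global a priori estimates}
In this section and the next, $u$ is a global solution of \eqref{NLKG} with $E:=E(u)\le2$.

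\subsection{Inside a light cone}
The first estimate is essentially due to Nakanishi. The multiplier is that of \cite{N2}, and the idea of reaching the power $u^4$ through a Sobolev inequality comes from \cite{N3}; see also \cite{N1}.

\begin{lem}[Morawetz estimate]\label{Mor}
For every $R\ge0$,
\EQ{
 \int_0^\I\int_{|x|\le R+t}\frac{|f(u)|}{1+t}\,dxdt<\I.}
\end{lem}

\begin{proof}
Let $\Gamma:=\{t>\sqrt{1+|x|^2}\}$. After translating time by $R+2$, it suffices by \eqref{fG} to show that $(G(u)+u^4)/t$ is integrable on $\Gamma$.

Apply Lemma \ref{mult} for $t\ge1$ with
\[
 \psi=\la:=\sqrt{t^2+|x|^2},\qquad q=\frac12\Box\la=-\frac{t^2}{\la^3}.
\]
Then $|J(t)|\lec1$, $|\Box q|\lec t^{-3}$ and
\[
 \psi''(X,X)=\la^{-3}\big(|x\dot u+t\na u|^2+|x\times\na u|^2\big).
\]
We integrate \eqref{J'} in time. Since $\la\sim t$ on $\Gamma$, we obtain
\EQ{\label{Mor1}
 \iint_\Gamma\frac{|Du|^2+G(u)}t\,dxdt\lec1,\qquad Du:=\na u+\frac xt\dot u.}

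For the term $u^4$ we use the coordinates $(c,x)\in(1,\I)\times\R^2$ on $\Gamma$, where $c=t^2-|x|^2$, so that $dc\,dx=2t\,dt\,dx$. Put $w_c(x):=u(\sqrt{c+|x|^2},x)$. Since $u\in H^1_{loc}(\R^{1+2})$, for almost every $c$ we have $w_c\in H^1_{loc}(\R^2)$ and $\na w_c=Du$.

Let $0\le\theta\in C_c^\I(1,\I)$ and $\Theta(c)=\int_{-\I}^c\theta$. For $t\ge1$ the first law in \eqref{laws} gives
\[
 \frac d{dt}\int\Theta(c)\,e\,dx=\int\theta(c)\big(2te+4\dot u\,x\cdot\na u\big)dx\ge\int\theta(c)\,u^2\,2t\,dx.
\]
Integrating in $t$, we find $\int\theta(c)\|w_c\|_2^2\,dc\le E\int\theta(c)\,dc$. As $\theta$ is arbitrary, $\|w_c\|_2^2\le E$ for almost every $c$.

Now apply the Sobolev inequality $\|\fy\|_2\lec\|\na\fy\|_1$ to $\fy=w_c^2/t\in L^1$, where $t=\sqrt{c+|x|^2}$. By the Cauchy-Schwarz inequality,
\[
 \int\frac{w_c^4}{t^2}\,dx\lec\|w_c\|_2^2\int\Big(\frac{|\na w_c|^2}{t^2}+\frac{w_c^2}{t^4}\Big)dx.
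\]
Integration in $c$ and \eqref{Mor1} give
\[
 \iint_\Gamma\frac{u^4}t\,dxdt\lec\iint_\Gamma\Big(\frac{|Du|^2}t+\frac{u^2}{t^3}\Big)dxdt\lec1.\qedhere
\]
\end{proof}

\subsection{Outside a light cone}
Here the small data argument applies.

\begin{lem}\label{ext}
If $R$ is large enough, then $\fout:=1_{\{|x|>R+t\}}f(u)$ belongs to $L^1(0,\I;L^2)$.
\end{lem}

\begin{proof}
Let $\zeta$ be smooth, with $\zeta=0$ for $|x|\le1/2$ and $\zeta=1$ for $|x|\ge1$. Given a small absolute constant $\e>0$, take $R$ so large that $\|\zeta(\cdot/R)\vec u(0)\|_\HH\le\e$. Let $z$ solve the linear problem
\[
 \Box z+z=-\fout,\qquad\vec z(0)=\zeta(\cdot/R)\vec u(0).
\]
By finite propagation for the linear equation, $z=u$ for $|x|>R+t$. Hence $|\fout|\le|f(z)|$ everywhere.

Put $y(t)=\|\fout\|_{L^1(0,t;L^2)}$. If $y(t)\le\e$, then by \eqref{energy} and \eqref{Stz} the norm of $z$ in $L^\I(0,t;H^1)\cap L^4(0,t;Z)$ is $O(\e)$. Lemma \ref{NL} with $A=1/2$ then gives $y(t)\le C\e^5\le\e/2$. Since $y$ is continuous and $y(0)=0$, we have $y(t)\le\e$ for all $t\ge0$.
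\end{proof}

\subsection{The dilation identity}
We introduce the time average
\EQ{
 a(t):=\frac1t\int_0^t\|u(s)\|_2^2\,ds\in[0,2].}
The classical dilation identity (see \cite{Strauss}) prevents $a(t)$ and $\|\dot u(t)\|_2$ from being simultaneously small at a late time.

\begin{lem}\label{dil}
There is an absolute constant $C_0$ such that
\EQ{
 E\le2a(t)+C_0\|\dot u(t)\|_2+o(1)\qquad(t\to\I).}
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\I(\R^2)$ with $\chi(x)=|x|^2$ for $|x|\le1$. Given $t>0$, let $L=2t$ and apply Lemma \ref{mult} on $[0,t]$ with the time-independent weights $\psi=L^2\chi(x/L)$ and $q=-1$. By \eqref{fG}, the integrand of \eqref{J'} for $|x|<L$ is
\[
 2|\na u|^2+2\ell+G(u)=e-2u^2+G(u)-4F(u)\ge e-2u^2,
\]
and for $|x|\ge L$ it is at least $-Ce$. Thus \eqref{fin} gives
\[
 J'(s)\ge E-2\|u(s)\|_2^2-C\int_{|x|>t}e(0,x)\,dx\qquad(0\le s\le t),
\]
and so $(J(t)-J(0))/t\ge E-2a(t)-o(1)$. On the other hand,
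\[
 J=-\int\dot u\,(\na\psi\cdot\na u+u)\,dx,\qquad|\na\psi|\lec\min(|x|,t).
\]
Hence $|J(t)|\le C_0t\|\dot u(t)\|_2+2$, while $J(0)/t\to0$ by dominated convergence.
\end{proof}

\section{Scattering in the subcritical and critical cases}

\subsection{Choice of the starting time}

\begin{lem}\label{good}
There is a sequence $T_n\to\I$ such that
\EQ{\label{good1}
 a(T_n)\le\|u(T_n)\|_2^2+1/n}
and, for every $p\in(2,\I)$,
\EQ{\label{good2}
 \lim_{n\to\I}\ \sup_{t\ge T_n}\|v_{T_n}(t)\|_p=0.}
\end{lem}

\begin{proof}
Fix $R$ as in Lemma \ref{ext}, write $f(u)=\fin+\fout$, and put
\[
 g(s):=\|\fin(s)\|_1,\qquad h(T):=\int_0^T\frac{g(s)}{1+T-s}\,ds.
\]
For $s\ge3$, splitting the integral at $T=2s$ gives
\[
 \int_s^\I\frac{dT}{(1+T-s)\,T\log T}\le\frac{\log(1+s)}{s\log s}+\int_{2s}^\I\frac{2\,dT}{T^2}\lec\frac1{1+s}.
\]
For $0\le s\le3$, the same integral taken over $T\ge3$ is bounded. By Fubini's theorem and Lemma \ref{Mor},
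\EQ{\label{hint}
 \int_3^\I\frac{h(T)}{T\log T}\,dT\lec\int_0^\I\frac{g(s)}{1+s}\,ds<\I.}
Next, $a(T)-\|u(T)\|_2^2=-Ta'(T)$. Integrating by parts, we have for all $S>3$
\EQ{\label{aint}
 \int_3^S\frac{a(T)-\|u(T)\|_2^2}{T\log T}\,dT
 =\frac{a(3)}{\log3}-\frac{a(S)}{\log S}-\int_3^S\frac{a(T)\,dT}{T\log^2T}\le2.}
Since $\int_3^\I dT/(T\log T)=\I$, it follows from \eqref{hint} and \eqref{aint} that for each $n\ge1$ there is $T_n\ge n$ with
\[
 a(T_n)-\|u(T_n)\|_2^2+n\,h(T_n)\le1/n.
\]
This implies \eqref{good1}, and also $h(T_n)\le3/n$.

To prove \eqref{good2}, let $V(t):=v_0(t)-\int_0^\I K(t-s)\fout(s)\,ds$. By Lemma \ref{ext} this is a free solution, and by \eqref{Duh},
\[
 v_T(t)=V(t)+\int_T^\I K(t-s)\fout(s)\,ds-\int_0^TK(t-s)\fin(s)\,ds.
\]
For $t\ge T$, the decay estimate \eqref{disp} gives
\[
 \|P_Nv_T(t)\|_\I\le\|P_NV(t)\|_\I+C_N\|\fout\|_{L^1(T,\I;L^2)}+C_Nh(T).
\]
In view of \eqref{freedecay}, $\sup_{t\ge T_n}\|P_Nv_{T_n}(t)\|_\I\to0$ for each fixed $N$. Since $\|v_T(t)\|_{H^1}^2\le2$, the H\"older and Sobolev inequalities give
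\[
 \|v_T(t)\|_p\lec\|P_Nv_T(t)\|_\I^{1-2/p}+N^{-2/p}.
\]
Taking $T=T_n$, we let $n\to\I$ and then $N\to\I$.
\end{proof}

\subsection{Global bound on the nonlinearity}
Fix an absolute constant $\de>0$ such that
\EQ{\label{delta}
 18\de^2+2C_0\de\le1/4.}

\begin{prop}\label{key}
Let $u$ be a global solution of \eqref{NLKG} with $E(u)\le1+\de^2$. Then $f(u)\in L^1(0,\I;L^2)$, and $\|\na u(t)\|_2^2\le1-\de^2$ for all large $t$.
\end{prop}

\begin{proof}
Let $T=T_n$ be given by Lemma \ref{good}, and put
\[
 y(t):=\int_T^t\|f(u(s))\|_2\,ds.
\]
We show that if $n$ is large, then for every $t_1\ge T$ the hypothesis $y(t_1)\le\de$ implies
\EQ{\label{boot}
 \sup_{T\le t\le t_1}\|\na u(t)\|_2^2\le1-\de^2\qquad\text{and}\qquad y(t_1)\le\de/2.}
Since $y$ is continuous and $y(T)=0$, the proposition follows.

Suppose that the first bound fails at some $t\in[T,t_1]$. Then
\[
 E>1/2,\qquad \|u(t)\|_2^2+\|\dot u(t)\|_2^2\le2\de^2.
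\]
Applying \eqref{energy} to $\LR\na^{-1}u$, backward from the time $t$, we get
\[
 \|u(s)\|_2\le\|\vec u(t)\|_{L^2\times H^{-1}}+y(t)\le3\de\qquad(T\le s\le t).
\]
In particular $a(T)\le9\de^2+1/n$ by \eqref{good1}, and therefore
\[
 a(t)=\frac Tt\,a(T)+\frac1t\int_T^t\|u(s)\|_2^2\,ds\le9\de^2+\frac1n.
\]
Now Lemma \ref{dil} yields
\[
 1/2<E\le18\de^2+2C_0\de+o(1),
\]
where $o(1)\to0$ as $n\to\I$, uniformly in $t\ge T_n$. For large $n$ this contradicts \eqref{delta}, which proves the first bound in \eqref{boot}.

We can thus use Lemma \ref{NL} on $[T,t_1]$, with $A=\sqrt{1-\de^2}$ and $p=p(A)$. Let $\e_n:=\sup_{t\ge T}\|v_T(t)\|_p$. Since $\|u(t)-v_T(t)\|_{H^1}\le y(t)$, we obtain
\[
 y'(t)\lec\|u(t)\|_Z^4\|u(t)\|_p\lec\|u(t)\|_Z^4\big(\e_n+y(t)\big).
\]
By \eqref{Stz} and $y(t_1)\le\de$, we have $\int_T^{t_1}\|u\|_Z^4\,dt\lec1$. Gronwall's inequality gives $y(t_1)\le C\e_n$ with an absolute constant $C$. By \eqref{good2}, this is at most $\de/2$ for large $n$.
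\end{proof}

\section{The wave operators}
We now deduce Theorem \ref{Main} by standard arguments. By time reversal, it is enough to consider $t\to+\I$.

\subsection{The asymptotic state}
Let $E(u)\le1$. By Theorem \ref{GWP} and Proposition \ref{key}, $f(u)\in L^1(0,\I;L^2)$. So \eqref{Stz} gives $u\in L^4(0,\I;Z)\subset L^4(0,\I;\mathcal C^{1/4})$. Moreover \eqref{Duh} extends to $T=\I$, and the free solution $u_+:=v_\I$ satisfies
\[
 \|\vec u(t)-\vec u_+(t)\|_\HH\le\|f(u)\|_{L^1(t,\I;L^2)}\to0.
\]
It is unique because free solutions conserve $E_0$. By \eqref{fG} we have $6\int F(u)\,dx\le\|u\|_2\|f(u)\|_2$, which tends to $0$ along some sequence $t\to\I$. Hence
\EQ{\label{EE}
 E_0(u_+)=E(u),}
so $\Omega_+$ maps $\mathcal B$ into $\mathcal B_0$.

\subsection{Injectivity and continuity}
Fix $u$ with $E(u)\le1$. At no time is $\|\na u(t)\|_2=1$, since that would force $u(t)=0$. By continuity in $t$ and Proposition \ref{key}, there is $\s\in(0,1)$ such that
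\[
 A:=\sup_{t\ge0}\|\na u(t)\|_2+\s<1.
\]
Let $w$ be another solution with $E(w)\le1$, and put
\[
 d_0:=\|\vec u(0)-\vec w(0)\|_\HH,\qquad d_\I:=\|\vec u_+(0)-\vec w_+(0)\|_\HH.
\]
For $t_0\in\{0,\I\}$, consider the continuous function on $[0,\I]$
\[
 y(t):=d_{t_0}+\Big|\int_{t_0}^t\|f(u(s))-f(w(s))\|_2\,ds\Big|.
\]
By \eqref{Duh}, $\|\vec u(t)-\vec w(t)\|_\HH\le y(t)$. Let $I\subset[0,\I)$ be an interval with endpoint $t_0$ on which $y\le\s$. Then $\|\na w\|_2\le A$ on $I$, and $\|u-w\|_{L^4(I;Z)}\lec\s$ by \eqref{Stz}. Lemma \ref{NL} gives
\[
 |y'|\le C_A\big(\|u\|_Z+\|w\|_Z\big)^4y\quad\text{on }I,
\]
so $y\le C_ud_{t_0}$ on $I$ by Gronwall's inequality, with $C_u\ge1$ depending only on $u$. If $C_ud_{t_0}<\s$, this bound extends by continuity to all of $[0,\I]$, and then
\[
 \max(d_0,d_\I)\le C_ud_{t_0}.
\]
The case $t_0=0$ shows that $\Omega_+$ is continuous. The case $t_0=\I$ shows that it is injective with a continuous inverse.

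\subsection{Surjectivity}
Let $v\ne0$ be a free solution with $E_0(v)\le1$; the case $v=0$ is trivial. The norm $m:=\|\vec v(t)\|_{L^2\times H^{-1}}$ is positive and independent of $t$, and $\|\na v(t)\|_2^2\le1-m^2$. Fix $A\in(\sqrt{1-m^2},1)$. Let $0<\s\le A-\sqrt{1-m^2}$, and choose $T$ such that $\|v\|_{L^4(T,\I;Z)}\le\s$. For $k$ in the closed ball of radius $\s$ in $L^1(T,\I;L^2)$, put
\[
 u_k(t):=v(t)+\int_t^\I K(t-s)k(s)\,ds\qquad(t\ge T).
\]
Then $\|\na u_k(t)\|_2\le A$, $\|u_k(t)\|_2\le2$ and $\|u_k\|_{L^4(T,\I;Z)}\lec\s$. By Lemma \ref{NL}, in the norm of $L^1(T,\I;L^2)$,
\[
 \|f(u_k)\|\le C_A\s^4,\qquad\|f(u_k)-f(u_{k'})\|\le C_A\s^4\|k-k'\|.
\]
For small $\s$, the map $k\mapsto f(u_k)$ is therefore a contraction of the ball. Its fixed point gives a solution $u$ of \eqref{NLKG} on $[T,\I)$ with $f(u)\in L^1(T,\I;L^2)$ and $E_0(u-v,t)\to0$. As in \eqref{EE}, $E(u)=E_0(v)\le1$. By Theorem \ref{GWP}, $u$ extends to all $t\in\R$, and $\Omega_+\vec u(0)=\vec v(0)$. This completes the proof of Theorem \ref{Main}.\qed

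\end{document}
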